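\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\font\cyr=wncyr10
\newcommand{\sha}{{\mbox{\cyr X}}}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\proofend}{$\blacksquare$\par\vspace{0.3cm}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RG}{{\rm R}\Gamma}
\newcommand{\Lt}{\otimes^{\rm L}}
\newcommand{\dpw}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\title{Flatness and Zero Divisors in Free Baxter Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\Large\bf Abstract}
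\end{center}
The free Baxter algebra on a domain $A$ of characteristic zero is a domain if $A$ is flat over the base ring $C\subseteq A$. We determine all Noetherian domains $C$ over which flatness is also necessary. It is necessary for every Noetherian $A$ if and only if the completed local rings of $C$ have connected punctured spectra. It is necessary for every $A$ if and only if, in addition, $\dim C\leq 2$. In both cases we classify, in every characteristic, the base rings over which torsion-freeness of all tensor powers implies flatness.

\section{Introduction}

Let $C$ be a commutative ring and let $\lambda\in C$. A Baxter operator of weight $\lambda$ on a commutative $C$-algebra is a linear operator satisfying
\[ P(x)P(y)=P(xP(y))+P(yP(x))+\lambda P(xy). \]
This identity comes from Baxter's work in probability~\cite{Ba}. The free algebras with such an operator were described by Rota~\cite{Ro} and Cartier~\cite{Ca}. Guo and Keigher~\cite{GK1,GK2} later constructed the free Baxter algebra $\sha_C(A)$ on any $C$-algebra $A$, together with its completion.

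In~\cite{Gu}, Guo asked when $\sha_C(A)$ is a domain. For $C\subseteq A$, he showed that this happens exactly when $A$ is a domain of characteristic zero and all tensor powers $A^{\otimes n}$ are torsion-free over $C$. These infinitely many conditions hold when $A$ is flat, and over a Dedekind domain they are equivalent to flatness. It remains to decide over which base rings flatness is the whole answer.

The relation between flatness and torsion in tensor powers has its own history. For finitely generated modules over regular local rings it goes back to Auslander~\cite{Au} and Lichtenbaum~\cite{Li}. The case of algebras was taken up by Vasconcelos~\cite{Va}. Over a base which is smooth over a field, a single tensor power detects flatness of a finitely generated algebra~\cite{GaK,ABM,AI}. Modules that are finite over arbitrary Noetherian algebras are treated in~\cite[\S5]{AI} for regular bases of dimension at most two.

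For singular bases, Kwieci\'nski~\cite{Kw} proved by analytic methods that a finitely generated algebra over a normal complex affine domain is flat if all its tensor powers are torsion-free. Adamus and Seyedinejad~\cite{AS} gave a test over analytically irreducible bases which uses an auxiliary regular algebra, such as a desingularization. Finitely generated modules over singular rings were studied by Celikbas, Iyengar, Piepmeyer and Wiegand~\cite{CIPW}.

In this paper we answer the question for every Noetherian domain $C$. We assume neither a ground field nor excellence, and the algebras need not be finitely generated. There are exactly two obstructions. The first is a prime $\fp$ at which the punctured spectrum of $\widehat{C_\fp}$ is disconnected. We call such a prime a cut point. We prove that torsion-free tensor powers force flatness for all Noetherian $C$-algebras, and for all finite modules over them, if and only if $C$ has no cut point (Theorem~\ref{thm:noeth}). This covers every normal Noetherian domain, and also some bases that are not analytically irreducible. The second obstruction is the dimension. Torsion-free tensor powers force flatness for all $C$-modules, with no finiteness assumption, if and only if $C$ has no cut point and $\dim C\leq 2$ (Theorem~\ref{thm:all}).

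Two ingredients of the proof come from earlier work. Torsion is produced from a relation by means of an alternating tensor, as in~\cite{CIPW}. The ideal of coefficients of relations that we use is a formal analogue of Hironaka's flattener, whose role in this problem appears in~\cite{Kw,Ad}. We combine them with products of Koszul cycles to obtain nonzero local cohomology classes in derived tensor powers. This replaces the rigidity of Tor, which is not available over singular rings. The exponent at which we find torsion depends on the module. Whether it can be bounded in terms of a local base ring alone is asked, for finite modules, in~\cite{CIPW}, and we do not settle that question.

Section~\ref{sec:back} contains background on Baxter algebras and local cohomology. In Section~\ref{sec:local} we prove a local flatness criterion. The two classification theorems are proved in Section~\ref{sec:domain}. There we also give a sharp exponent for graded algebras and treat complete Baxter algebras.

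\section{Free Baxter algebras and tensor powers}
\label{sec:back}

Rings are commutative and have an identity. We say that a module $M$ over a domain {\bf has torsion-free powers} if $M^{\otimes n}$ is torsion-free for all $n\geq 1$. Every flat module has this property.

\subsection{Shuffle Baxter algebras}

Let $D$ be a ring, let $\lambda\in D$ and let $B$ be a $D$-algebra. Write $T_D(B)=\bigoplus_{n\geq 0}B^{\otimes n}$, with tensor products over $D$. The {\bf mixable shuffle product} on $T_D(B)$ has identity $1\in D$ and is given by the recursion
\[ (a\otimes u)*(b\otimes v)=a\otimes(u*(b\otimes v))+b\otimes((a\otimes u)*v)+\lambda ab\otimes(u*v) \]
for $a,b\in B$. It extends to $\widehat T_D(B)=\prod_{n\geq 0}B^{\otimes n}$. By~\cite{GK1,GK2}, the free Baxter algebra and the free complete Baxter algebra of weight $\lambda$ on a $C$-algebra $A$ are the rings
\[ \sha_C(A)=T_A(A\otimes_CA)=\bigoplus_{n\geq 0}A^{\otimes(n+1)},\qquad
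\widehat{\sha}_C(A)=\widehat T_A(A\otimes_CA), \]
with Baxter operator $x\mapsto 1\otimes x$. Here $A$ acts on the first factor of $A\otimes_CA$.

\begin{theorem}
\label{thm:guo}
{\rm \cite[Theorem 4.2]{Gu}}
Let $C$ be a domain of characteristic zero and let $A\supseteq C$ be a $C$-algebra. For any weight, $\sha_C(A)$ is a domain if and only if $A$ is a domain with torsion-free powers over $C$.
\end{theorem}

In positive characteristic $\sha_C(A)$ is never a domain~\cite[Theorem 4.8]{Gu}. Our statements about modules hold in all characteristics.

\subsection{Cut points}

For a Noetherian local ring $(R,\fm,k)$, write $\widehat R$ for the completion and $U(R)=\Spec R\setminus\{\fm\}$ for the punctured spectrum. A nonzero prime $\fp$ of a Noetherian domain $C$ is a {\bf cut point} if $U(\widehat{C_\fp})$ is disconnected.

A local ring of depth at least two has connected punctured spectrum~\cite{Ha}. Hence a normal Noetherian domain has no cut point. The cusp $y^2=x^3$ has no cut point, while the node of $y^2=x^2+x^3$ over $\QQ$ is one. The surface $x^2=y^2z$ over $\mathbb C$ has no cut point, since it is Cohen--Macaulay and its completion at the generic point of the singular line is a domain. Yet it has two analytic branches at a general closed point of that line.

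\subsection{Local cohomology and completion}

Let $(R,\fm,k)$ be a Noetherian local ring with derived category ${\cal D}(R)$. Complexes are indexed homologically, so $N[i]$ is the module $N$ placed in degree $i$, and $H^j_\fm(X)=H_{-j}(\RG_\fm X)$. We write $X\dpw n$ for the $n$-th derived tensor power of $X$, with $X\dpw0=R$. We use the following standard facts; see~\cite{AJL,BH,FI,St}.

\begin{itemize}
\item[(L1)] For an ideal $J$, the functor $\RG_J$ is right adjoint to the inclusion of the complexes with homology supported in $V(J)$. It commutes with flat base change, and $\RG_J(X\Lt Y)\simeq\RG_JX\Lt\RG_JY$.

\item[(L2)] If a module $N$ is supported in a closed set of dimension $e$, then $H^j_\fm(N)=0$ for $j>e$. If $N$ is finitely generated of dimension $e$, then $H^e_\fm(N)\neq0$.

\item[(L3)] A morphism in ${\cal D}(R)$ is inverted by $k\Lt-$ if and only if it is inverted by $\RG_\fm$. We then call it an {\bf $\fm$-equivalence}. Its derived tensor powers are again $\fm$-equivalences.

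\item[(L4)] The $\fm$-adic completion $\widehat F$ of a free module $F$ is flat, and $\widehat F/\fm\widehat F=F/\fm F$. A map of complete separated modules is surjective if it is surjective modulo $\fm$.

\item[(L5)] (Greenlees--May duality.) Let $G$ be a free resolution of a module $M$ and let $\widehat G$ be its termwise completion. For every complex $X$,
\[ \Hom_{{\cal D}(R)}(X,\widehat G)\cong\Hom_{{\cal D}(R)}(\RG_\fm X,\RG_\fm M). \]
\end{itemize}

A module $M$ is {\bf flat on $U(R)$} if $M_\fp$ is flat over $R_\fp$ for all $\fp\neq\fm$.

\begin{lemma}
\label{lem:punct}
Let $M$ be flat on $U(R)$.
\begin{enumerate}
\item $H^0_\fm(M\dpw n)\cong H^0_\fm(M^{\otimes n})$ for all $n\geq1$.
\item If $\Tor_i(k,M)=0$ for all $i\geq1$, then $M$ is flat.
\end{enumerate}
\end{lemma}

\proof
1. The cone of $M\dpw n\to M^{\otimes n}$ has homology supported at $\fm$ and concentrated in degrees at least two. So its local cohomology $H^j_\fm$ vanishes for $j\geq-1$.

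2. Suppose that $M$ is not flat. Choose a prime $\fp$ which is maximal subject to $\Tor_i(R/\fp,M)\neq0$ for some $i\geq1$. Then $\fp\neq\fm$. Take $x\in\fm\setminus\fp$. By maximality, $\Tor_{i+1}(R/(\fp,x),M)=0$, so $x$ acts injectively on $\Tor_i(R/\fp,M)$. This module is supported at $\fm$, hence is zero, a contradiction.
\proofend

\section{Torsion in tensor powers over a local ring}
\label{sec:local}

In Sections~\ref{ss:pres} and~\ref{ss:nonv}, $(R,\fm,k)$ is a complete Noetherian local ring. It may have zero divisors and nilpotent elements.

\subsection{Presentations}
\label{ss:pres}

Let $F$ be a free module with a basis indexed by a set $I$. The elements of $\widehat F$ are the families $(a_i)_{i\in I}$ such that, for each $t$, all but finitely many $a_i$ lie in $\fm^t$. Let $\pi_i:\widehat F\to R$ be the coordinate maps.

By a {\bf presentation} we mean a complex
\[ P=\big(P_1\stackrel{d}{\longrightarrow}\widehat F\,\big) \]
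in degrees $1$ and $0$ for which the ideal
\[ J=\sum_{i\in I}\pi_i(dP_1) \]
lies in $\fm$. The module $P_1$ is arbitrary, and $d$ need not be injective. A finitely generated submodule $L\subseteq P_1$ is {\bf sufficient} if the coordinates of the elements of $dL$ generate $J$. Such submodules exist since $R$ is Noetherian.

\begin{lemma}
\label{lem:finite}
Let $L$ be sufficient. There are $e_1,\ldots,e_N\in\widehat F$ and $i_1,\ldots,i_N\in I$, with $N\geq0$, such that $\pi_{i_a}(e_b)=\delta_{ab}$ and
\[ v=\sum_{a=1}^N\pi_{i_a}(v)\,e_a\qquad\mbox{for all } v\in dL. \]
In particular, the elements $\pi_{i_a}(v)$ with $v\in dL$ generate $J$.
\end{lemma}

\proof
Let $v_1,\ldots,v_s$ generate $dL$, and put $w_i=(\pi_i(v_1),\ldots,\pi_i(v_s))\in R^s$. The submodule $W$ spanned by the $w_i$ is generated by finitely many of them, say $w_{i_1},\ldots,w_{i_N}$. By the Artin--Rees lemma there is $c$ such that $W\cap\fm^{t+c}R^s\subseteq\fm^tW$ for all $t$. Since the $w_i$ tend to zero, we can write $w_i=\sum_ac_{ia}w_{i_a}$ with coefficients $c_{ia}$ tending to zero. For the finitely many indices $i=i_b$ we take $c_{ia}=\delta_{ab}$. Now put $e_a=(c_{ia})_{i\in I}$.
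\proofend

\subsection{Nonvanishing of local cohomology}
\label{ss:nonv}

\begin{prop}
\label{prop:key}
Let $P$ be a presentation and let $L\subseteq P_1$ be sufficient. Assume one of the following.
\begin{enumerate}
\item $\dim R/J=0$.
\item There are a prime $\fp\supseteq J$ and a linear map $\varphi:P_1\to R/\fp$ such that $\varphi(L)\neq0$ and $\dim R/\fp=\dim L/JL\geq1$.
\end{enumerate}
Then $H^0_\fm(P\dpw n)\neq0$ for some $n\geq0$.
\end{prop}

\proof
Use the notation of Lemma~\ref{lem:finite}. Let $F_0$ be the free module spanned by the $e_a$, and let $Q$ be the subcomplex $L\to F_0$ of $P$. We proceed in three steps.

{\bf Step 1: } We map a Koszul complex into a tensor power of $Q$. Consider
\[ \tau=\sum_{w\in S_N}{\rm sgn}(w)\,e_{w(1)}\otimes\cdots\otimes e_{w(N)}
\in H_0(Q)^{\otimes N}=H_0(Q\dpw N). \]
Let $v=\sum_a c_ae_a\in dL$. The alternating sum is multilinear and alternating in $e_1,\ldots,e_N$, so $c_a\tau$ is obtained from it by replacing $e_a$ by $v$. Since $v$ is zero in $H_0(Q)$, we get $c_a\tau=0$. Thus $J\tau=0$.

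Each $\pi_i$ induces a map $H_0(P)\to R/J$. The tensor product of the maps for $i_1,\ldots,i_N$ gives a morphism
\[ \epsilon:P\dpw N\to R/J \]
which takes the image of $\tau$ to $1$.

Let $f_1,\ldots,f_l$ generate $J$. Since $f_j\tau=0$, the morphism $\tau:R\to Q\dpw N$ extends to the cone of $f_j:R\to R$. Tensoring these extensions, we obtain a morphism in ${\cal D}(R)$,
\[ \sigma:K\to Q\dpw{Nl}, \]
where $K$ is the Koszul complex on $f_1,\ldots,f_l$. Let $\epsilon':P\dpw{Nl}\to R/J$ be the product of $l$ copies of $\epsilon$. The composite
\begin{equation}
\label{eq:aug}
K\stackrel{\sigma}{\longrightarrow}Q\dpw{Nl}\longrightarrow P\dpw{Nl}\stackrel{\epsilon'}{\longrightarrow}R/J
\end{equation}
is the augmentation of $K$, because a morphism from $K$ to a module is determined by its effect on $H_0$. When $J=0$ we take $N=l=0$ and $K=R$.

In case 1 the homology of $K$ has finite length. So~(\ref{eq:aug}) induces the identity of $R/J\neq0$ on $H^0_\fm$, and we are done. From now on we are in case 2, and we put $e=\dim R/\fp$.

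{\bf Step 2: } We construct a homology class of degree $e$. Choose $\rho\in L$ with $\varphi(\rho)\neq0$, and write $d\rho=\sum_jf_jv_j$ with $v_j\in F_0$. Let $Q'$ be the complex of free modules $R\tilde\rho\to F_0$ with $\tilde\rho\mapsto d\rho$. It maps to $Q$ by $\tilde\rho\mapsto\rho$. If $x_1,\ldots,x_l$ is the standard basis of $K_1$, then
\[ z=1\otimes\tilde\rho-\sum_jx_j\otimes v_j \]
is a cycle of degree one in $K\otimes Q'$. The multiplication of $K$ gives a chain map $(K\otimes Q')^{\otimes e}\to K\otimes (Q')^{\otimes e}$. Let $z_e$ be the image of $z^{\otimes e}$. It is a cycle of degree $e$.

Put $n=Nl+e$. Regard $\varphi$ as a chain map $P\to(R/\fp)[1]$. The product of $\epsilon'$ and $e$ copies of $\varphi$ is a morphism
\[ \theta:P\dpw n\to(R/\fp)[e]. \]
By~(\ref{eq:aug}), the composite
\begin{equation}
\label{eq:comp}
K\otimes(Q')^{\otimes e}\longrightarrow Q\dpw n\longrightarrow P\dpw n\stackrel{\theta}{\longrightarrow}(R/\fp)[e]
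\end{equation}
is the product of the augmentation and $e$ copies of $\varphi$. It therefore takes $z_e$ to $\pm\varphi(\rho)^e$, which is nonzero since $R/\fp$ is a domain.

{\bf Step 3: } We pass to local cohomology. Put
\[ X=\RG_J(Q\dpw n),\qquad Z=V(J)\cap\Supp L. \]
Then $\dim Z=e$. The homology of $K\otimes(Q')^{\otimes e}$ is killed by $J$, so by (L1) the first arrow of~(\ref{eq:comp}) factors through $X$. Hence the map $H_e(X)\to R/\fp$ induced by $\theta$ has a nonzero image $\mathfrak b$.

At a prime outside $\Supp L$, the complex $Q$ becomes a free module in degree zero. There $X$ has no homology in positive degrees. It follows that $H_i(X)$ is supported in $Z$ for every $i\geq1$.

Let $Y\to X$ be the truncation which retains the homology in degrees $i\geq e$. Since $e\geq1$, (L2) gives $H^j_\fm(H_i(Y))=0$ for all $i$ and all $j>e$. The hypercohomology spectral sequence now shows that $Y\to H_e(X)[e]$ induces an isomorphism
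\[ H^0_\fm(Y)\cong H^e_\fm(H_e(X)). \]
Under this isomorphism, the map $H^0_\fm(Y)\to H^e_\fm(R/\fp)$ induced by $\theta$ is the composite
\[ H^e_\fm(H_e(X))\to H^e_\fm(\mathfrak b)\to H^e_\fm(R/\fp). \]
The first arrow is onto because the kernel of $H_e(X)\to\mathfrak b$ is supported in $Z$. The second is onto because $(R/\fp)/\mathfrak b$ has dimension less than $e$. The target is nonzero by (L2). Since this map factors through $H^0_\fm(P\dpw n)$, that module is nonzero.
\proofend

Connectedness enters through the next proposition. We will use the fact that a finitely generated module has a nonzero map to $R/\fp$ for each prime $\fp$ in its support.

\begin{prop}
\label{prop:conn}
Suppose that $R$ has positive depth and that $U(R)$ is connected. Let $P$ be a presentation with $P_1\neq0$ and $\Ann(J)P_1=0$. Then $H^0_\fm(P\dpw n)\neq0$ for some $n\geq1$.
\end{prop}

\proof
Since $H^0_\fm(R)=0$, it is enough to verify one of the conditions of Proposition~\ref{prop:key}. The hypotheses imply $J\neq0$. We may assume that $\dim R/J\geq1$. The sets
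\[ V(J)\cap U(R)\qquad\mbox{and}\qquad\Supp J\cap U(R) \]
are closed in $U(R)$ and cover it. The first is nonempty by assumption, and the second is nonempty since $R$ has positive depth. So they meet, and $V(J)\cap\Supp J$ has dimension $e\geq1$.

Let $L$ be sufficient. An element killing $L$ kills the coordinates of $dL$, so $\Ann L\subseteq\Ann J$. The reverse inclusion holds by hypothesis. Thus $\Supp L=\Supp J$ and $\dim L/JL=e$. Choose $\fp\in V(J)\cap\Supp J$ with $\dim R/\fp=e$, and a nonzero map $\psi:J\to R/\fp$. As $L$ is sufficient, $\varphi=\psi\circ\pi_i\circ d$ is nonzero on $L$ for some $i$. This is condition 2.
\proofend

\subsection{The local flatness criterion}

\begin{theorem}
\label{thm:local}
Let $(R,\fm,k)$ be a Noetherian local ring of positive depth such that $U(\widehat R)$ is connected. Let $M$ be flat on $U(R)$, and suppose that $H^0_\fm(M^{\otimes n})=0$ for all $n\geq1$. Then $M$ is flat in each of the following cases.
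\begin{enumerate}
\item $M$ is a finitely generated module over a Noetherian $R$-algebra $A$.
\item $\dim R\leq2$.
\end{enumerate}
\end{theorem}

\proof
Put $M'=M\otimes_R\widehat R$. This module is flat on $U(\widehat R)$, and $H^0_\fm((M')\dpw n)=0$ for all $n\geq0$, by flat base change and Lemma~\ref{lem:punct}. In each case we will construct a presentation $P$ over $\widehat R$ and an $\fm$-equivalence $M'\to P$. By (L3),
\begin{equation}
\label{eq:van}
H^0_\fm(P\dpw n)=0\qquad\mbox{for all }n\geq0.
\end{equation}
We will then show that $\Ann(J)P_1=0$. Proposition~\ref{prop:conn} gives $P_1=0$, so $P$ is a flat module by (L4). Hence $\Tor^R_i(k,M)=0$ for $i\geq1$, and $M$ is flat by Lemma~\ref{lem:punct}.

\vspace{0.2cm}
1. Let $\widehat A$ and $\widehat M=M\otimes_A\widehat A$ be the $\fm$-adic completions. The ring $\widehat A$ is flat over $A$, and the $A$-modules $\Tor_i^R(k,M)$ are killed by $\fm$. So
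\[ \Tor_i^{\widehat R}(k,\widehat M)=\Tor_i^R(k,\widehat M)=\Tor_i^R(k,M)\otimes_A\widehat A=\Tor_i^R(k,M). \]
Thus $M'\to\widehat M$ is an $\fm$-equivalence. By (L4), a lift of a basis of $M/\fm M$ gives a surjection $\widehat F\to\widehat M$ which is bijective modulo $\fm$. Let $P_1$ be its kernel. Then $P=(P_1\to\widehat F)$ is a presentation quasi-isomorphic to $\widehat M$. All coordinates of elements of $P_1$ lie in $J$, so $\Ann(J)P_1=0$.

\vspace{0.2cm}
2. We may assume that $R$ is complete and $M=M'$. Let $G$ be a free resolution of $M$, with differential $\partial$. By (L4), $G\to\widehat G$ is an $\fm$-equivalence. We have $H^j_\fm(M)=0$ for $j\leq0$, so (L5) gives
\begin{equation}
\label{eq:orth}
\Hom_{{\cal D}(R)}(X,\widehat G)=0\quad\mbox{whenever } H^j_\fm(X)=0\mbox{ for all }j\geq1.
\end{equation}
Since $\dim R\leq2$, this applies to $X=R[i]$ for $i\geq2$. So $\widehat G$ has homology only in degrees $0$ and $1$.

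Choose a free module $F$ and a map $F\to G_0$ which induces an isomorphism $F/\fm F\cong M/\fm M$. By (L4), the map $\widehat F\oplus\widehat G_1\to\widehat G_0$ is onto. Therefore the fibre product
\[ P_1=(\widehat G_1/\partial\widehat G_2)\times_{\widehat G_0}\widehat F \]
defines a complex $P=(P_1\to\widehat F)$ isomorphic to $\widehat G$ in ${\cal D}(R)$. The image of $P_1$ in $F/\fm F\cong M/\fm M$ is zero, so $P$ is a presentation.

We claim that
\begin{equation}
\label{eq:top}
H^2_\fm(P_1/JP_1)=0.
\end{equation}
Let $\omega$ be the Matlis dual of $H^2_\fm(R)$, a finitely generated module. For every module $E$ we have $H^2_\fm(E)=H^2_\fm(R)\otimes E$, and the Matlis dual of this is $\Hom(E,\omega)$. If~(\ref{eq:top}) fails, there is thus a nonzero map $P_1/JP_1\to\omega$. Its image $E$ is finitely generated, is killed by $J$, and satisfies $\Hom(E,\omega)\neq0$. So $H^2_\fm(E)\neq0$ and $\dim E=2$. We obtain a prime $\fp\supseteq J$ with $\dim R/\fp=2$ and a nonzero map $\varphi:P_1\to R/\fp$. Enlarge a sufficient submodule $L$ so that $\varphi(L)\neq0$. Then $\dim L/JL=2$, and Proposition~\ref{prop:key} contradicts~(\ref{eq:van}). This proves the claim.

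Now let $g\in\Ann(J)$. Multiplication by $g$ kills both $JP_1$ and $dP_1$, so it defines a chain map
\[ (P_1/JP_1)[1]\longrightarrow P. \]
By~(\ref{eq:top}) and (L2), the source has $H^j_\fm=0$ for all $j\geq1$. By~(\ref{eq:orth}) the map is zero in ${\cal D}(R)$, hence is zero on $H_1$. Its image in $H_1(P)\subseteq P_1$ is $gP_1$. Therefore $\Ann(J)P_1=0$.
\proofend

\section{Integral domains and flat algebras}
\label{sec:domain}

We consider Noetherian algebras in Section~\ref{ss:noeth} and arbitrary algebras in Section~\ref{ss:all}. Graded algebras and complete Baxter algebras are treated afterwards. Throughout, $C$ is a domain with quotient field ${\rm Fr}(C)$, and $\lambda\in C$ is a fixed weight.

\subsection{Case 1: $A$ is Noetherian}
\label{ss:noeth}

\begin{theorem}
\label{thm:noeth}
For a Noetherian domain $C$, conditions 1--3 below are equivalent. If $C$ has characteristic zero, they are also equivalent to condition 4.
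\begin{enumerate}
\item $C$ has no cut point.
\item If $M$ is finitely generated over a Noetherian $C$-algebra and has torsion-free powers over $C$, then $M$ is flat over $C$.
\item Every finitely generated $C$-algebra $A\subseteq{\rm Fr}(C)$ for which the multiplication $A\otimes_CA\to A$ is bijective is flat over $C$.
\item For every Noetherian $C$-algebra $A\supseteq C$, the ring $\sha_C(A)$ is a domain if and only if $A$ is a domain which is flat over $C$.
\end{enumerate}
\end{theorem}

\proof
($1\Rightarrow2$). If $M$ is not flat, choose a prime $\fp$ which is minimal subject to $M_\fp$ not being flat over $C_\fp$. Then $\fp\neq0$, and $M_\fp$ satisfies the hypotheses of case 1 of Theorem~\ref{thm:local}. This is a contradiction.

($2\Rightarrow3$). All tensor powers of such an algebra are isomorphic to $A$, hence are torsion-free.

($3\Rightarrow1$). The construction extends the classical non-flat epimorphism obtained by normalizing a nodal curve and deleting one of the two points over the node. Let $\fp$ be a cut point, and let $(R,\fm,k)$ be the local ring $C_\fp$. Write $U(\widehat R)$ as a disjoint union of nonempty open sets $U_1$ and $U_2$, and let $J_i$ be the kernel of $\widehat R\to\Gamma(U_i,{\cal O})$. Then $V(J_i)=U_i\cup\{\fm\widehat R\}$, and in particular $J_i\neq0$. Since $\widehat R$ has positive depth, $J_1\cap J_2=0$. So $\widehat R$ is a subring of
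\[ S=\widehat R/J_1\times\widehat R/J_2, \]
the module $S/\widehat R$ has finite length, and $H^0_\fm(S)=0$.

Choose $0\neq x\in\fm$ with $xS\subseteq\widehat R$. The element $x$ is not a zero divisor on $\widehat R$. Its kernel on $S$ therefore embeds in $S/\widehat R$, so has finite length and is zero. Thus $S\subseteq\widehat R[1/x]$. By flat base change,
\[ S/\widehat R\subseteq H^0_\fm(\widehat R[1/x]/\widehat R)=H^0_\fm(R[1/x]/R). \]
Hence the ring $R'=S\cap R[1/x]$ satisfies $R'/R=S/\widehat R$. It is finite over $R$, and $R'\otimes_R\widehat R=S$. In particular $R'/\fm R'=k\times k$. Lift $(1,0)$ to $s\in R'$ and put $B=R'[1/s]$. For all $t\geq1$,
\[ B/\fm^tB=\widehat R/(J_1+\fm^t\widehat R). \]
For large $t$ this is a nonzero proper quotient of $R/\fm^t$. So $B$ is not flat over $R$.

Let $\Delta$ be the kernel of the multiplication $B\otimes_RB\to B$. For each prime $\fq\neq\fm$ of $R$, the ring $B_\fq$ is a localization of $R_\fq$, so $\Delta_\fq=0$. Since $\Delta$ is a finitely generated ideal, it is killed by a power of $\fm$. It is also a direct summand of the $R$-module $B\otimes_RB$, and $B/\fm B=k$. So $\Delta=\fm\Delta$, and hence $\Delta=0$.

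Finally, choose a finitely generated $C$-algebra $A_0\subseteq B$ with $(A_0)_\fp=B$. The kernel of $A_0\otimes_CA_0\to A_0$ is a finitely generated ideal which vanishes at $\fp$, so it is killed by some $c\in C\setminus\fp$. The algebra $A=A_0[1/c]$ violates condition 3.

In characteristic zero, Theorem~\ref{thm:guo} gives $2\Rightarrow4$ and $4\Rightarrow3$.
\proofend

\noindent{\bf Remark: } The proof also gives information when $C$ has cut points. For a module $M$ with the hypotheses of condition 2, every prime which is minimal among those at which $M$ is not flat is a cut point.

\subsection{Case 2: $A$ is arbitrary}
\label{ss:all}

\begin{theorem}
\label{thm:all}
For a Noetherian domain $C$, conditions 1--3 below are equivalent. If $C$ has characteristic zero, they are also equivalent to condition 4.
\begin{enumerate}
\item $C$ has no cut point and $\dim C\leq2$.
\item Every $C$-module with torsion-free powers is flat.
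\item Every domain $A\supseteq C$ with torsion-free powers over $C$ is flat over $C$.
\item For every $C$-algebra $A\supseteq C$, the ring $\sha_C(A)$ is a domain if and only if $A$ is a domain which is flat over $C$.
\end{enumerate}
\end{theorem}

\proof
($1\Rightarrow2$). Localize at a minimal non-flat prime as before, and apply case 2 of Theorem~\ref{thm:local}.

The implication $2\Rightarrow3$ is immediate. In characteristic zero, $3\Leftrightarrow4$ follows from Theorem~\ref{thm:guo}.

($3\Rightarrow1$). By Theorem~\ref{thm:noeth}, $C$ has no cut point. Suppose that $\dim C\geq3$, and let $(R,\fm,k)$ be the localization of $C$ at a prime of height three. Every Noetherian local ring has a big Cohen--Macaulay module~\cite{Ho,An}. Thus there are a system of parameters $x_1,x_2,x_3$ and an $R$-module $B$ on which it is a regular sequence, with $B\neq\fm B$. Then $H^j_\fm(B)=0$ for $j\neq3$.

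Put $x=x_1x_2x_3$. The module $H^3_\fm(B)$ is a quotient of $B[1/x]$. So there is an exact sequence of $R$-modules
\[ 0\to M\to E\to H^3_\fm(B)\to0 \]
in which $E$ is a free $R[1/x]$-module. The module $M$ is torsion-free. It is flat on $U(R)$, where it agrees with $E$. Since $\RG_\fm E=0$, we have
\[ \RG_\fm M\simeq H^3_\fm(B)[-1]\simeq(\RG_\fm B)[2]. \]
Applying $k\Lt-$ gives $\Tor_2(k,M)\cong B/\fm B\neq0$, so $M$ is not flat. On the other hand, Lemma~\ref{lem:punct} and (L1) give
\[ H^0_\fm(M^{\otimes n})\cong H^{2n}_\fm(B\dpw n). \]
For $n\geq2$ this is zero, since $2n>3$ and $B\dpw n$ has no homology in negative degrees. The torsion of $M^{\otimes n}$ is supported at $\fm$, so $M$ has torsion-free powers.

Now consider the subring
\[ A=R\oplus M\oplus\bigoplus_{i\geq2}{\rm Sym}^i_{R[1/x]}(E) \]
of the polynomial ring ${\rm Sym}_{R[1/x]}(E)$. It is a domain. As a $C$-module it is the direct sum of $M$ and a flat module. So it has torsion-free powers and is not flat, contrary to condition 3.
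\proofend

\noindent{\bf Example: } Let $C=\QQ[[x,y,z]]$. In the last construction we can take $B=C$ and $E=C[1/xyz]$. This gives
\[ M=C[1/xy]+C[1/xz]+C[1/yz],\qquad A=C+Mt+t^2E[t]. \]
Thus $\sha_C(A)$ is a domain in every weight, although $A$ is not flat over the regular ring $C$.

\subsection{Case 3: $A$ is graded}

For graded algebras no assumption on the domain $C$ is needed, and one explicit tensor power suffices. Let $A=\bigoplus_{t\geq0}A_t$ be generated over $A_0=C$ by finitely many elements of degree one, and let $h(t)$ be the rank of $A_t$.

Recall Macaulay's theorem~\cite[\S4.2]{BH}. There are universal functions $\mu_t$ such that the Hilbert function $H$ of any standard graded algebra over a field satisfies $H(t+1)\leq\mu_t(H(t))$ for $t\geq1$, with equality for large $t$. Choose $g\geq1$ with $h(t+1)=\mu_t(h(t))$ for all $t\geq g$.

\begin{prop}
\label{prop:graded}
Let $n>\max_{t\leq g}h(t)$. Then $A$ is flat over $C$ if and only if $A^{\otimes n}$ is torsion-free.
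\end{prop}

\proof
Assume that $A^{\otimes n}$ is torsion-free. Then so is its direct summand $A^{\otimes r}$, for each $1\leq r\leq n$. Let $H$ be the Hilbert function of the fibre of $A$ at a prime $\fp$. By Nakayama's lemma, $H\geq h$.

Suppose that $H(t)>h(t)$ for some $t\leq g$. Choose $r=h(t)+1$ elements of $A_t$ that are independent in the fibre. Their alternating tensor is nonzero in $A^{\otimes r}$ and vanishes over ${\rm Fr}(C)$, which is impossible. So $H(t)=h(t)$ for $t\leq g$. Macaulay's inequality and induction give $H=h$. Thus $(A_t)_\fp$ is generated by as many elements as its rank, and is free. The converse is clear.
\proofend

\noindent{\bf Example: } The bound is sharp. Let $f$ be the generic form of degree $g$ in $m\geq2$ variables. Let $C$ be the polynomial ring over $\QQ$ in its $N=\binom{m+g-1}{g}$ coefficients, and put $A=C[x_1,\ldots,x_m]/(f)$. The proposition applies with $n=N$.

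The algebra $A$ is flat exactly away from the origin of $\Spec C$. The scheme $\Spec A^{\otimes(N-1)}$ is defined by $N-1$ equations. Its part over the complement of the origin has the expected dimension $m(N-1)+1$, and its fibre over the origin has dimension $m(N-1)$. So it is a complete intersection with no associated point over the origin. Hence $A^{\otimes(N-1)}$ is torsion-free.

\subsection{Complete Baxter algebras}

The completion introduces one further obstruction. For polynomial algebras it was studied in~\cite[Theorem 4.6]{Gu}, from which we take the device of reducing to weight zero.

\begin{theorem}
Let $C\supseteq\QQ$ be a Noetherian domain and let $A\supseteq C$ be a finitely generated $C$-algebra. Then $\widehat{\sha}_C(A)$ is a domain if and only if $\sha_C(A)$ is a domain and
\[ \bigcap_{t\geq1}\lambda^tA^{\otimes n}=0\qquad\mbox{for all }n\geq1. \]
\end{theorem}

\proof
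We may assume that the subring $\sha_C(A)$ is a domain. If $\lambda=0$ it is a graded ring, and lowest terms show that its completion is a domain. So let $\lambda\neq0$. Put $B=A\otimes_CA$ and $B_n=B^{\otimes_An}=A^{\otimes(n+1)}$. By Theorem~\ref{thm:guo}, $B_n$ embeds in $B_n\otimes_C{\rm Fr}(C)$. Hence it is torsion-free over $A$, and it is reduced since the characteristic is zero.

For $S\subseteq\{1,\ldots,r\}$, let $\iota_S:B_{|S|}\to B_r$ insert $1$ in the positions outside $S$. The maps
\[ \Phi_r:\widehat T_A(B)\to B_r,\qquad (b_j)_j\mapsto\sum_S\lambda^{|S|}\iota_S(b_{|S|}), \]
are ring homomorphisms. Up to the order of the factors, they form the standard representation of~\cite{GK2}. They are jointly injective, as one sees from the lowest nonzero component.

Suppose that $0\neq u\in\bigcap_t\lambda^tB_n$. Define $b=(b_j)_j$ by
\[ b_j=(-1)^{j-n}\sum_{S\subseteq\{1,\ldots,j\},\ |S|=n}\iota_S(u/\lambda^j). \]
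By inclusion and exclusion, $\Phi_n(b)=u$ and $\Phi_r(b)=0$ for $r\neq n$. The same construction for $u\otimes1\in B_{n+1}$ gives a nonzero $b'$ with $bb'=0$. So the condition is necessary.

Conversely, assume the condition, and let $x,y\in\widehat T_A(B)$ have nonzero components $x_i,y_j$. Put $r=i+j+1$. The element $u=x_i\otimes y_j\otimes1\in B_r$ is nonzero, so it lies outside some minimal prime $\fq$ of $B_r$. The image of $\lambda$ in $B_r/\fq$ is nonzero. It is not a unit, since otherwise the nonzero ideal $\Ann(\fq)$ would lie in $\bigcap_t\lambda^tB_r$. Therefore the Noetherian domain $B_r/\fq$ embeds in a discrete valuation ring $V$ whose maximal ideal contains $\lambda$.

The map $B_r\to V$ is given by a map $A\to V$ and $r$ homomorphisms of $A$-algebras $B\to V$. Let $E$ be the image of $V\otimes_AB\to V^r$. It is a finite free $V$-algebra. Since $u$ has nonzero image in $V$, both $x$ and $y$ have nonzero images in $\widehat T_V(E)$.

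As a module, $\widehat T_V(E)$ is a product of copies of $V$. Modulo a uniformizer it is a complete shuffle algebra of weight zero over a field of characteristic zero. This quotient is a domain, because the shuffle algebra is a graded polynomial ring~\cite{Ra}. Dividing the images of $x$ and $y$ by the largest possible powers of the uniformizer and reducing, we find that $xy\neq0$.
\proofend

\end{document}
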